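\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\CBbb}{\mathbb C}
\newcommand{\BBbb}{\mathbb B}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\dbar}{\bar\partial}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}

\begin{document}

\title[The Donaldson-Uhlenbeck-Yau theorem over normal varieties]{A short proof of the Donaldson-Uhlenbeck-Yau theorem over normal varieties}
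\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xuemiao Chen's theorem that a stable reflexive sheaf over a compact normal variety with $n-1$ K\"ahler forms carries an admissible Hermitian-Yang-Mills metric, unique up to a constant factor. As usual, the metric is a limit of Hermitian-Yang-Mills metrics $Kh$ on a resolution. We take the limit of the bounded endomorphisms $(1+h)^{-1}$, which satisfy the same Chern-Weil inequality as the projections onto destabilizing subsheaves. A single weak compactness lemma then gives both the openness of stability and the nondegeneracy of the limit. The proof needs no Sobolev or mean value inequality near the singularities, no Uhlenbeck compactness and no boundedness theorem for sheaves. Uniqueness is obtained under the weaker assumption that the curvature is integrable.
\end{abstract}

\maketitle
\tableofcontents

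\section{Introduction}

By the Donaldson-Uhlenbeck-Yau theorem (\cite{Donaldson}, \cite{UY}), every stable holomorphic vector bundle over a compact K\"ahler manifold carries a Hermitian-Yang-Mills metric. Li and Yau (\cite{LiYau}) extended this to Gauduchon metrics, Simpson (\cite{Simpson}) to Higgs bundles and to some noncompact manifolds, and Bando and Siu (\cite{BandoSiu}) to reflexive sheaves. Over a singular base, Chen and Wentworth (\cite{ChenWentworth}) treated a class of projective normal varieties. Chen (\cite{Chen}) then proved the theorem over all compact normal varieties with one or several K\"ahler forms.

Our purpose is to give a simpler proof of Chen's theorem. The natural approach is to solve the equation on a resolution, for a family of metrics that degenerates along the exceptional set. The problem is to show that the solutions neither collapse nor blow up over the regular part. Earlier proofs rely for this on Sobolev or mean value inequalities that hold up to the singular set. We will see that it is enough to use Stokes' theorem on the resolution and interior estimates over the regular part.

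\subsection{Singular Donaldson-Uhlenbeck-Yau theorem}
Let $X$ be a compact connected normal complex space of dimension $n\geq 2$ with K\"ahler forms $\omega_1,\dots,\omega_{n-1}$. The equation
$$
\omega^{n-1}=\Omega:=\omega_1\wedge\cdots\wedge\omega_{n-1}
$$
determines a Hermitian metric $\omega$ on $X^{reg}$. Stability refers to $\Omega$, and the Hermitian-Yang-Mills equation to $\omega$. A solution is admissible if its curvature is square integrable. The definitions, which are those of \cite{Chen}, are recalled in Section \ref{Preliminary}.

\begin{thm}[{\cite[Theorem 1.1]{Chen}}]\label{Main}
Every stable reflexive sheaf $\Ecal$ over $(X,\Omega)$ carries an admissible Hermitian-Yang-Mills metric, and any two such metrics differ by a constant factor.
\end{thm}

The metric we construct is smooth wherever $X$ is smooth and $\Ecal$ is locally free. We prove uniqueness in the larger class of Hermitian-Yang-Mills metrics with integrable curvature.

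\begin{rmk}
We compare the proof with the earlier ones.
\begin{itemize}
\item In \cite{Chen}, stability on the resolution comes from Toma's boundedness theorem (\cite{Toma}). The limit is taken by Uhlenbeck compactness, using the analyticity of the bubbling set and the removable singularity theorem of \cite{BandoSiu}. It is then identified with $\Ecal$, first in rank one and then in general. This uses families of curves avoiding the singular and bubbling sets, a Sobolev inequality on $X$, and Moser iteration.

\item For a single K\"ahler form, Cao, Graf, Naumann, P\u aun, Peternell and Wu (\cite{CGNPPW}) estimate the metrics directly. They combine Simpson's argument with Toma's theorem, a reference metric with curvature bounded below, and the uniform mean value inequality that Guo, Phong and Sturm (\cite{GPS}) derive from Monge-Amp\`ere equations. Ou's heat flow proof (\cite{Ou}) rests on a uniform Sobolev inequality, for which see \cite{GPSS, ShortSobolev}. Pan (\cite{Pan}) proves such an inequality for Hermitian metrics and carries the method of \cite{CGNPPW} over to the Gauduchon case. Nef and big classes are treated by Jinnouchi (\cite{Jinnouchi}). The papers \cite{CGNPPW, Pan} are the closest to this one. They also give bounds for the metric near the singular set, which are not part of Theorem \ref{Main} and which we do not recover.

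\item We quote two results from gauge theory, both about smooth manifolds: the theorem of Li and Yau, and the Uhlenbeck-Yau regularity theorem for weakly holomorphic subbundles. The second is a step in the proof of the first, and also in Simpson's argument. Apart from textbook complex geometry, the other inputs are resolution of singularities, the pointwise Hodge-Riemann inequality, and linear elliptic theory on Euclidean balls.
\end{itemize}
\end{rmk}

\subsection{Sketch of the proof}
\subsubsection{Existence}
As in \cite{BandoSiu, Chen}, we choose a resolution on which $\Ecal$ becomes a vector bundle $E$, and add $\eps$ times a K\"ahler form to each $\omega_j$. Fix any smooth metric $K$ on $E$, and let $\Phi_\eps=\I\Lambda_\eps F_K-\lambda_\eps$, where $\lambda_\eps$ is the Einstein constant. We call a self-adjoint endomorphism $0\leq P\leq 1$ \emph{destabilizing} if
$$
\dbar P=P^{1/2}B(1-P)^{1/2}\qquad\text{with}\qquad \int |B|^2\leq\int \tr(P\Phi_\eps).
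$$
There are two sources of examples: the projection onto a destabilizing subsheaf, and $(1+h)^{-1}$ for a Hermitian-Yang-Mills metric $Kh$. By Rellich's theorem, destabilizing endomorphisms have destabilizing limits as $\eps\to0$. Since $P$ is bounded, the integral on the right loses nothing to the exceptional set. For $\eps=0$, the stability of $\Ecal$ says that $0$ and $1$ are the only destabilizing projections. The proof has three steps.
\begin{enumerate}
\item $E$ is stable for small $\eps>0$, so it has Hermitian-Yang-Mills metrics $Kh_\eps$.
\item After scaling, a subsequence of $h_\eps$ converges almost everywhere to a finite, positive definite limit.
\item The convergence is locally smooth, and the limit is admissible.
\end{enumerate}

For (1), a limit of nontrivial destabilizing projections would be another one. For (2), we scale $h_\eps$ so that the average eigenvalue of $(1+h_\eps)^{-1}$ is $1/2$, and let $P$ be the limit. Replacing $h_\eps$ by $th_\eps$ and letting $t$ tend to $\infty$ or $0$ shows that the projections onto $\ker(1-P)$ and $(\ker P)^\perp$ are destabilizing. This forces $0<P<1$. Step (3) follows from one integration by parts, interior estimates and Chern-Weil theory.

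The idea of extracting a subsheaf from functions of $h$ is due to Uhlenbeck and Yau (\cite{UY}), who use the powers $h^\sigma$, and was developed by Simpson (\cite{Simpson}). Taking weak limits of destabilizing projections, as in (1), is an argument of Bruasse (\cite{Bruasse}), which Pan (\cite{Pan}) uses on resolutions. The simplification here comes from the choice of $(1+h)^{-1}$. It is bounded however $h$ is scaled, so that $\sup|h|$ never has to be compared with an integral.

\subsubsection{Uniqueness}
If $H$ and $Hh$ are two solutions, suitably ordered, then $\log\det(1+h)$ is subharmonic, and it is harmonic only if $h$ is holomorphic. So it suffices to show that its Laplacian has integral zero. We integrate by parts on curves, almost all of which miss the singular set. Slicing was used in this context by Bando and Siu (\cite{BandoSiu}), and with curves by Chen (\cite{Chen}), as a first step towards an $L^\infty$ bound. No such bound is needed here.

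\section{Preliminary results}\label{Preliminary}

\subsection{Varieties with multiple K\"ahler metrics}
Write $X^s=X\setminus X^{reg}$. A function or form on $X$ is \emph{smooth} if it is locally the restriction of a smooth one under an embedding into an open subset of $\CBbb^N$. A \emph{K\"ahler form} is locally the restriction of $\ddbar\rho$ with $\rho$ smooth and strictly plurisubharmonic (\cite{Varouchas}). Any two local embeddings are related by holomorphic maps of the ambient spaces. Hence smoothness does not depend on the embedding, and a K\"ahler form is locally comparable with the Euclidean form of any embedding. In particular $X$ has finite volume, and for some $C_0\geq1$,
\begin{equation}\label{Comparable}
C_0^{-1}\omega_1\leq\omega_j\leq C_0\,\omega_1\qquad (1\leq j\leq n-1).
\end{equation}

For a Hermitian metric $\eta$ we put $dV=\eta^n/n$, so that $\beta\wedge\eta^{n-1}=(\Lambda\beta)\,dV$ for $(1,1)$-forms $\beta$. We set $\Delta=\I\Lambda\partial\dbar$, and $|B|^2=\I\Lambda\tr(B^*\wedge B)$ for an endomorphism valued $(0,1)$-form $B$. Scalars are identified with multiples of the identity. The constant $C$ may change from line to line.

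A product of $n-1$ positive $(1,1)$-forms on $\CBbb^n$ has a unique positive $(n-1)$-th root, which depends smoothly on the factors (\cite{Michelsohn}).

\begin{lem}\label{Linear algebra}
Let $\alpha_1,\dots,\alpha_{n-1},\eta$ be positive $(1,1)$-forms on $\CBbb^n$ with $C_0^{-1}\alpha_1\leq\alpha_j\leq C_0\alpha_1$ and $\eta^{n-1}=\alpha_1\wedge\cdots\wedge\alpha_{n-1}$. There is $C=C(n,C_0)$ such that $C^{-1}\alpha_1\leq\eta\leq C\alpha_1$ and, with respect to $\eta$, every real $(1,1)$-form $\beta$ satisfies
$$
C^{-1}|\beta|^2\,dV\leq C(\Lambda\beta)^2\,dV-\beta^2\wedge\alpha_1\wedge\cdots\wedge\alpha_{n-2}.
$$
\end{lem}

\begin{proof}
We may assume that $\alpha_1$ is the standard form. Then the tuples $(\alpha_j)$ range over a compact set, which gives the first claim. The tuples $(\alpha_j,\beta)$ with $|\beta|=1$ also form a compact set. The Hodge-Riemann inequality of Timorin (\cite{Timorin}) states that the continuous function $Q=-\beta^2\wedge\alpha_1\wedge\cdots\wedge\alpha_{n-2}/dV$ is positive at those points of this set where $\Lambda\beta=0$. Therefore $Q+C(\Lambda\beta)^2$ has a positive minimum for large $C$.
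\end{proof}

\subsection{The smooth Donaldson-Uhlenbeck-Yau theorem}
The following are the two results from gauge theory that we use.

\begin{thm}[\cite{LiYau}, see also \cite{LubkeTeleman}]\label{Smooth DUY}
Let $(M,\eta)$ be a compact Hermitian manifold of dimension $n$ with $d\eta^{n-1}=0$. A holomorphic vector bundle over $M$ that is stable with respect to $[\eta^{n-1}]$ has a smooth metric $H$ with $\I\Lambda F_H=\lambda\id$ for a constant $\lambda$.
\end{thm}

\begin{thm}[\cite{UY}, see also \cite{Popovici}]\label{Weak subbundles}
Let $E$ be a Hermitian holomorphic vector bundle over a K\"ahler manifold. Suppose $\Pi\in W^{1,2}_{loc}$ is an endomorphism of $E$ with $\Pi=\Pi^*=\Pi^2$ and $(1-\Pi)\dbar\Pi=0$. Then $\Pi$ is almost everywhere the orthogonal projection onto a saturated coherent subsheaf of $E$.
\end{thm}

Theorem \ref{Weak subbundles} is often stated over compact manifolds, but it is local and is proved on coordinate balls in both references. The local subsheaves glue because a saturated subsheaf is determined by its generic fibers.

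\subsection{Chern classes and stability}
The degree and slope of a nonzero torsion free sheaf $\Fcal$ over $X$ are
$$
\deg\Fcal=c_1(\hat\Fcal)\cdot[p^*\Omega],\qquad \mu(\Fcal)=\deg\Fcal/\rank\Fcal.
$$
Here $p:\hat X\to X$ is a resolution, and $\hat\Fcal$ is a coherent sheaf that agrees with $\Fcal$ over the complement of an analytic subset of $X$ of codimension at least two. The choices do not matter. Indeed, two resolutions are dominated by a third, and changing $\hat\Fcal$ changes $c_1$ by a combination of divisors $D$ with $\dim p(D)\leq n-2$, on which $p^*\Omega$ vanishes. For the same reason the degree is additive in exact sequences.

\begin{defi}
$\Ecal$ is \emph{stable} if $\mu(\Fcal)<\mu(\Ecal)$ for every coherent subsheaf $\Fcal\subset\Ecal$ with $0<\rank\Fcal<\rank\Ecal$.
\end{defi}

From now on $\Ecal$ is a stable reflexive sheaf of rank $r$. We denote by $X^\circ\subset X^{reg}$ the open set where $\Ecal$ is locally free. It is connected, and its complement in $X$ is analytic of codimension at least two. The next lemma is standard (compare \cite[Section 7]{UY} and \cite{Ou}).

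\begin{lem}\label{Extension}
Every saturated coherent subsheaf $\Fcal^\circ\subset\Ecal|_{X^\circ}$ extends to a coherent subsheaf of $\Ecal$.
\end{lem}

\begin{proof}
On a small connected neighborhood $U$ of a point $x\in X$, choose sections $e_1,\dots,e_r$ of $\Ecal$ that generically form a frame. The set $U\cap X^\circ$ is connected since $X$ is normal. After reordering, $\Fcal^\circ$ is generically spanned by sections
$$
e_a+\sum_{b>k}f_{ab}e_b\qquad(1\leq a\leq k=\rank\Fcal^\circ),
$$
and the $f_{ab}$ are meromorphic on $U\cap X^\circ$ by Cramer's rule. By Levi's theorem, meromorphic functions on a normal space extend across analytic sets of codimension at least two (\cite[Chapter 9, \S5]{GrauertRemmert}). Clearing denominators near $x$, we get $k$ sections of $\Ecal$. The saturation of the subsheaf they generate extends $\Fcal^\circ$ near $x$. These local extensions are saturated and agree generically, so they glue.
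\end{proof}

\subsection{Admissible Hermitian-Yang-Mills metrics and regularity results}

\begin{defi}\label{Admissible}
Let $Z\subset X$ be a closed set containing $X\setminus X^\circ$ such that $Z\cap X^{reg}$ is analytic of codimension at least two in $X^{reg}$. A smooth metric $H$ on $\Ecal|_{X\setminus Z}$ is called a \emph{Hermitian-Yang-Mills metric} on $\Ecal$ if $\I\Lambda_\omega F_H=\lambda\id$ for a constant $\lambda$, the Einstein constant. It is \emph{admissible} if $\int_{X\setminus Z}|F_H|^2\,dV<\infty$.
\end{defi}

Both existence and uniqueness come from the following identity. It is the trace of the Gauss-Codazzi equation for the diagonal in $(E,K)\oplus(E,H)$.

\begin{lem}\label{Identity}
Let $K$ and $H=Kh:=K(h\,\cdot,\cdot)$ be smooth metrics on a holomorphic vector bundle $E$. Put
$$
P=(1+h)^{-1},\qquad B=P^{-1/2}\,(\dbar P)\,(1-P)^{-1/2}.
$$
Then, with adjoints taken with respect to $K$,
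$$
\ddbar\log\det(1+h)=\I\tr(B^*\wedge B)+\I\tr\big((1-P)(F_K-F_H)\big).
$$
\end{lem}

\begin{proof}
Since $P=(1-P)h^{-1}$, we have
$$
\partial\log\det(1+h)=\tr\big((1-P)\,h^{-1}\partial_Kh\big).
$$
Recall that $\dbar(h^{-1}\partial_Kh)=F_H-F_K$. Also $h=P^{-1}-1$ gives $h^{-1}\partial_Kh=-(1-P)^{-1}(\partial_KP)P^{-1}$. Therefore
$$
\dbar\partial\log\det(1+h)=\tr\big((1-P)(F_H-F_K)\big)+\tr\big(\dbar P\wedge(1-P)^{-1}(\partial_KP)P^{-1}\big).
$$
The last term is $\tr(B\wedge B^*)=-\tr(B^*\wedge B)$. Now multiply by $-\I$.
\end{proof}

We turn to interior estimates. Let $U\subset\CBbb^n$ be a ball, and let $\eta_i$ be Hermitian metrics converging smoothly on $\overline U$ to a Hermitian metric. We use the \emph{local maximum principle} (\cite[Theorem 9.20]{GT}) in the following form. If smooth functions $v_i\geq0$ satisfy
\begin{equation}\label{Local maximum principle}
\Delta_{\eta_i}v_i\geq-C(1+v_i)\quad\text{and}\quad\int_Uv_i^q\leq C\quad\text{for some fixed } q>0,
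\end{equation}
then they are uniformly bounded on compact subsets of $U$. The next lemma is well known (compare \cite[Proposition 1]{BandoSiu}). We give the usual Calabi type computation, since our metrics need not be K\"ahler.

\begin{lem}\label{Interior}
Let $H_i$ be smooth metrics on the trivial bundle over $U$ with $\I\Lambda_{\eta_i}F_{H_i}=\lambda_i\id$, where the constants $\lambda_i$ are bounded. Suppose the matrices $H_i$ and $H_i^{-1}$ are uniformly bounded, and the $H_i$ are bounded in $W^{1,2}(U)$. Then the derivatives of $H_i$ of each order are uniformly bounded on compact subsets of $U$.
\end{lem}

\begin{proof}
Drop the index $i$ and write $\Delta=g^{j\bar k}\partial_j\partial_{\bar k}$. Put $A_j=H^{-1}\partial_jH$ and $\nabla_j=\partial_j+[A_j,\cdot\,]$. The equation reads $g^{j\bar k}\partial_{\bar k}A_j=-\lambda$. Since $\lambda$ is a scalar, $g^{j\bar k}\nabla_j\partial_{\bar k}=g^{j\bar k}\partial_{\bar k}\nabla_j$ on endomorphisms. The definition of $A_j$ gives $\nabla_jA_l=\partial_lA_j$, so differentiating the equation yields
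$$
g^{j\bar k}\partial_{\bar k}\nabla_jA_l=-(\partial_lg^{j\bar k})\,\partial_{\bar k}A_j=:R_l.
$$
Hence $v=\sum_l|A_l|_H^2$ satisfies
$$
\Delta v\geq\sum_l\big(|\dbar A_l|_H^2-2|R_l|_H|A_l|_H\big)\geq-Cv.
$$
By assumption $\int_Uv\leq C$, so $v$ is locally bounded by \eqref{Local maximum principle}. The right side of
$$
\Delta H=g^{j\bar k}(\partial_{\bar k}H)H^{-1}\partial_jH-\lambda H
$$
is then locally bounded, and the interior $W^{2,q}$ and Schauder estimates finish the proof.
\end{proof}

\subsection{Integration by parts and uniqueness}
In this subsection $Z$ is as in Definition \ref{Admissible}, and $\Delta$ and $dV$ refer to $\omega$. Note that $Z$ is a countable union of complex manifolds of dimension at most $n-2$.

\begin{prop}\label{Stokes}
Let $u\geq0$ be a smooth function on $X\setminus Z$ with $\ddbar u\geq-f\omega$, where $f\geq0$ is continuous and integrable on $X\setminus Z$. Then $\Delta u$ is integrable and $\int_{X\setminus Z}\Delta u\,dV=0$.
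\end{prop}

\begin{proof}
Fix $x\in X$. Identify a small neighborhood $U$ of $x$ with a closed analytic subset of the ball $\BBbb=\{|z|<3\}\subset\CBbb^N$, with $x=0$. We may assume that $\Omega$ extends smoothly to $\BBbb$ and, by Lemma \ref{Linear algebra}, that $\omega$ is comparable with $\beta=\ddbar|z|^2$ on $U$.

For a linear map $w:\CBbb^N\to\CBbb^{n-1}$, let $\nu_w$ be the pull-back of the Euclidean volume form. The set $w(Z\cap U)$ has measure zero. Together with Sard's theorem, this shows that for almost every $y$ the fiber $\Gamma_y=U\cap w^{-1}(y)$ is a smooth curve, closed in $\BBbb$ and disjoint from $Z$. For such $y$,
\begin{equation}\label{Green}
\int_{\Gamma_y}\rho\,\ddbar u=\int_{\Gamma_y}u\,\ddbar\rho\qquad\text{for all }\rho\in C_c^\infty(\BBbb).
\end{equation}

Call $w$ \emph{good} if $\ker w\cap Z\cap U\subset\{0\}$. The pairs $(z,w)$ with $0\neq z\in Z\cap U$ and $w(z)=0$ form a countable union of complex manifolds of dimension at most $(n-2)+(N-1)(n-1)<N(n-1)$. So almost every $w$ is good. By polarization, the forms $\nu_w$ span the space of constant real $(n-1,n-1)$-forms on $\CBbb^N$. Since good maps are dense, this space has a basis $\nu_1,\dots,\nu_m$ coming from good maps.

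We claim that $u\,dV$ and the forms $\ddbar u\wedge\nu_k$ are integrable near $x$. Let $w$ be good. For small $\delta>0$, the compact set $U\cap\{1\leq|z|\leq2,\ |w|\leq\delta\}$ misses $Z$, so $u$ is bounded on it. In \eqref{Green}, take $\rho\geq0$ supported in $\{|z|\leq2\}$ and equal to $2-|z|^2$ on $\{|z|\leq1\}$. With $T=\ddbar u+f\omega\geq0$, we get for almost every $y$ with $|y|<\delta$
$$
\int_{\Gamma_y\cap\{|z|<1\}}(T+u\beta)
\leq\int_{\Gamma_y}\rho f\omega+\int_{\Gamma_y\cap\{|z|\geq1\}}u\,\ddbar\rho
\leq C\int_{\Gamma_y}(1+f)\,\omega.
$$
Integrating over $y$ and using $\omega\wedge\nu_w\leq C\,dV$, we see that the nonnegative forms $T\wedge\nu_w$ and $u\beta\wedge\nu_w$ are integrable on $U\cap\{|z|<1,\ |w|<\delta\}$. Since $\beta^{n-1}$ is a linear combination of the $\nu_k$, the claim follows.

Now let $\chi$ be a smooth function supported in a neighborhood of $x$ on which the claim holds. Write $\chi\Omega=\sum_k\rho_k\nu_k$, with $\rho_k\in C_c^\infty(\BBbb)$ and $\rho_k|_U$ supported in that neighborhood. Apply \eqref{Green} to $\rho_k$ and the $k$-th map, integrate over $y$ by Fubini's theorem, and sum over $k$. Since $d\Omega=0$, this gives
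$$
\int\chi\,\ddbar u\wedge\Omega=\int u\,\ddbar(\chi\Omega)=\int u\,\ddbar\chi\wedge\Omega,
$$
all integrals being absolutely convergent. Summing over a finite partition of unity proves the proposition.
\end{proof}

\begin{cor}\label{Uniqueness}
Two Hermitian-Yang-Mills metrics on $\Ecal$ with integrable curvature differ by a constant factor. In particular, this holds for two admissible ones.
\end{cor}

\begin{proof}
Let the metrics be $H$ and $H'=Hh$, ordered so that their Einstein constants satisfy $\lambda\geq\lambda'$. We may assume that they are defined off the same set $Z$. Apply Lemma \ref{Identity} to the pair $(H,H')$, and put $u=\log\det(1+h)>0$. The endomorphism $1-P$ is self-adjoint for both metrics, with eigenvalues in $(0,1)$. Therefore
$$
\ddbar u\geq-C\big(|F_H|_H+|F_{H'}|_{H'}\big)\,\omega,\qquad
\Delta u=|B|^2+(\lambda-\lambda')\tr(1-P)\geq|B|^2.
$$
Proposition \ref{Stokes} gives $B=0$, so $h$ is holomorphic on $X\setminus Z$. As $\Ecal$ is reflexive and $X$ is normal, $h$ extends to an endomorphism of $\Ecal$, first over $X^{reg}$ and then over $X$. The coefficients of its characteristic polynomial extend in the same way, so they are constant. Let $c$ be a root. If $h\neq c$, then the kernel and image of $h-c$ have ranks strictly between $0$ and $r$, and so have slopes less than $\mu(\Ecal)$. This is impossible, because their ranks add up to $r$ and their degrees to $\deg\Ecal$. The last assertion holds since $X$ has finite volume.
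\end{proof}

\subsection{Perturbations and destabilizing endomorphisms}
By \cite[Theorem 3.5]{Rossi} and Hironaka's theorem, there is a projective morphism $p:\hat X\to X$ with $\hat X$ smooth, which is an isomorphism over $X^\circ$, such that $E=p^*\Ecal/\text{torsion}$ is locally free. Being projective over a compact K\"ahler space, $\hat X$ has a K\"ahler form $\theta$. We regard $X^\circ$ as an open subset of $\hat X$, and fix any smooth metric $K$ on $E$. For $0\leq\eps\leq1$, set
$$
\alpha_{j,\eps}=p^*\omega_j+\eps\theta,\qquad \eta_\eps^{n-1}=\Omega_\eps:=\alpha_{1,\eps}\wedge\cdots\wedge\alpha_{n-1,\eps}.
$$
For $\eps>0$, $\eta_\eps$ is a Hermitian metric on $\hat X$ with $d\eta_\eps^{n-1}=0$. As $\eps\to0$, it converges to $\eta_0=\omega$ locally smoothly on $X^\circ$. By \eqref{Comparable}, Lemma \ref{Linear algebra} applies to the $\alpha_{j,\eps}$ with a constant independent of $\eps$. In particular $dV_\eps\leq C\theta^n$, where a subscript $\eps$ refers to $\eta_\eps$.

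Let $\mu_\eps$ be the slope with respect to $[\Omega_\eps]$, and put
$$
\lambda_\eps=\frac{2\pi\mu_\eps(E)}{\int_{X^\circ}dV_\eps},\qquad \Phi_\eps=\I\Lambda_\eps F_K-\lambda_\eps.
$$
Then $\lambda_\eps$ is continuous on $[0,1]$, and $\Phi_\eps\,dV_\eps=\I F_K\wedge\Omega_\eps-\lambda_\eps\,dV_\eps$. Hence
\begin{equation}\label{Domination}
\int_{X^\circ}\tr\Phi_\eps\,dV_\eps=0,\qquad |\Phi_\eps|_K\,dV_\eps\leq C\theta^n\qquad(0\leq\eps\leq1).
\end{equation}

We recall the Chern-Weil formula for subsheaves, with a proof that covers $\eps=0$.

\begin{lem}\label{Chern-Weil}
Let $\Gcal\subset E$ be a saturated subsheaf of rank $k>0$ over $\hat X$, and let $\Pi$ be the $K$-orthogonal projection onto it. Then $\Pi\in W^{1,2}(\hat X)$, $\dbar\Pi=\Pi(\dbar\Pi)(1-\Pi)$, and for $0\leq\eps\leq1$,
$$
\int_{X^\circ}\big(\tr(\Pi\Phi_\eps)-|\dbar\Pi|_\eps^2\big)\,dV_\eps=2\pi k\big(\mu_\eps(\Gcal)-\mu_\eps(E)\big).
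$$
\end{lem}

\begin{proof}
Off an analytic set $\Sigma$ of codimension at least two, $\Gcal$ is a holomorphic subbundle, so $\dbar\Pi=\Pi(\dbar\Pi)(1-\Pi)$ there. Give the line bundle $\det\Gcal$ a smooth metric with curvature $F'$, and let $\sigma:\det\Gcal\to\bigwedge^kE$ be the natural map. Off $\Sigma$, the Gauss-Codazzi equation reads
$$
\I\tr(\Pi F_K)-\I\tr(\partial_K\Pi\wedge\dbar\Pi)=\I F'-\ddbar\log|\sigma|^2.
$$
The function $\log|\sigma|^2$ is quasi-plurisubharmonic, so $\ddbar\log|\sigma|^2$ has measure coefficients and puts no mass on analytic sets of codimension two or more. Thus the left side is integrable and represents $2\pi c_1(\Gcal)$. In particular $\dbar\Pi\in L^2$, and since $\Pi$ is bounded and self-adjoint, $\Pi\in W^{1,2}$ across $\Sigma$. Pairing with the smooth closed form $\Omega_\eps$ gives the formula.
\end{proof}

\begin{defi}
For $0\leq\eps\leq1$, let $\Dcal_\eps$ be the set of measurable $K$-self-adjoint endomorphisms $P$ of $E|_{X^\circ}$ with $0\leq P\leq1$ for which there is a measurable endomorphism valued $(0,1)$-form $B$ such that
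\begin{equation}\label{Destabilizing}
\int_{X^\circ}|B|_\eps^2\,dV_\eps\leq\int_{X^\circ}\tr(P\Phi_\eps)\,dV_\eps,\qquad \dbar P=P^{1/2}B(1-P)^{1/2}.
\end{equation}
The equation is meant in the sense of distributions on $X^\circ$. We call such $P$ \emph{destabilizing}, and identify endomorphisms that agree almost everywhere.
\end{defi}

\begin{lem}[Compactness]\label{Compactness}
Let $P_i\in\Dcal_{\eps_i}$, where $\eps_i\geq0$ and $\eps_i\to0$. Then the $P_i$ are bounded in $W^{1,2}_{loc}(X^\circ)$, and a subsequence converges almost everywhere to some $P\in\Dcal_0$.
\end{lem}

\begin{proof}
Let $B_i$ be the forms in \eqref{Destabilizing}. For fixed $B$, the density $|B|_\eps^2\,dV_\eps=\I\tr(B^*\wedge B)\wedge\Omega_\eps$ is nondecreasing in $\eps$. So by \eqref{Domination},
\begin{equation}\label{Energy}
\int_{X^\circ}|B_i|_0^2\,dV_0\leq\int_{X^\circ}\tr(P_i\Phi_{\eps_i})\,dV_{\eps_i}\leq C.
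\end{equation}
Thus $\dbar P_i$ and its adjoint $\partial_KP_i$ are bounded in $L^2(X^\circ,\omega)$. By Rellich's theorem on coordinate balls, we may pass to a subsequence for which $P_i\to P$ almost everywhere, and also $B_i\to B$ weakly in $L^2(X^\circ,\omega)$. The factors $P_i^{1/2}$ and $(1-P_i)^{1/2}$ are bounded and converge almost everywhere, so the equation in \eqref{Destabilizing} passes to the limit. So does the first inequality in \eqref{Energy}, by weak lower semicontinuity on the left, and by \eqref{Domination} and dominated convergence on the right.
\end{proof}

\begin{lem}[Stability]\label{Trivial projections}
If $\Pi\in\Dcal_0$ and $\Pi^2=\Pi$, then $\Pi=0$ or $\Pi=1$.
\end{lem}

\begin{proof}
We have $\dbar\Pi=\Pi B(1-\Pi)$. So $|\dbar\Pi|\leq|B|$, $\Pi\in W^{1,2}_{loc}(X^\circ)$ and $(1-\Pi)\dbar\Pi=0$. By Theorem \ref{Weak subbundles} and Lemma \ref{Extension}, $\Pi$ is the projection onto a coherent subsheaf $\Fcal\subset\Ecal$ that is saturated over $X^\circ$. Suppose $\Fcal\neq0$, and let $\Gcal\subset E$ be the saturation of the image of $p^*\Fcal$. Lemma \ref{Chern-Weil} and \eqref{Destabilizing} give
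$$
\mu(\Fcal)=\mu_0(\Gcal)\geq\mu_0(E)=\mu(\Ecal).
$$
Since $\Ecal$ is stable, $\rank\Fcal=r$.
\end{proof}

\begin{cor}\label{Openness}
$E$ is stable with respect to $[\Omega_\eps]$ for all small $\eps>0$.
\end{cor}

\begin{proof}
Otherwise there are $\eps_i\to0$ and saturated subsheaves $\Gcal_i\subset E$ with $1\leq\rank\Gcal_i\leq r-1$ and $\mu_{\eps_i}(\Gcal_i)\geq\mu_{\eps_i}(E)$. By Lemma \ref{Chern-Weil}, their projections $\Pi_i$ lie in $\Dcal_{\eps_i}$, with $B_i=\dbar\Pi_i$. Lemma \ref{Compactness} gives a limit $\Pi\in\Dcal_0$ with $\Pi^2=\Pi$ and $1\leq\tr\Pi\leq r-1$. This contradicts Lemma \ref{Trivial projections}.
\end{proof}

\section{Proof of the singular Donaldson-Uhlenbeck-Yau theorem}

Uniqueness is Corollary \ref{Uniqueness}, so it remains to prove existence. Take a sequence of small positive numbers $\eps_i\to0$. From here on, $\Phi_i$, $\Delta_i$, $dV_i$ and $|\cdot|_i$ refer to $\eps=\eps_i$. By Corollary \ref{Openness} and Theorem \ref{Smooth DUY}, $E$ has Hermitian-Yang-Mills metrics $H_i=Kh_i$ over $(\hat X,\eta_{\eps_i})$. Integrating the trace of the equation shows that their Einstein constants are $\lambda_{\eps_i}$.

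As $t$ increases from $0$ to $\infty$, the integral $\int\tr\big((1+th_i)^{-1}\big)\,\theta^n$ decreases continuously from $r\int\theta^n$ to $0$. So we can scale $H_i$ in such a way that $P_i=(1+h_i)^{-1}$ satisfies
\begin{equation}\label{Normalization}
\int_{\hat X}\tr P_i\;\theta^n=\frac r2\int_{\hat X}\theta^n.
\end{equation}

\begin{prop}\label{Nondegenerate}
The $P_i$ are bounded in $W^{1,2}_{loc}(X^\circ)$. After passing to a subsequence, $h_i$ converges at almost every point to a finite, positive definite limit.
\end{prop}

\begin{proof}
Apply Lemma \ref{Identity} to $(K,H_i)$, wedge with $\Omega_{\eps_i}$ and integrate over $\hat X$. By Stokes' theorem and \eqref{Domination},
$$
\int|B_i|_i^2\,dV_i=-\int\tr\big((1-P_i)\Phi_i\big)\,dV_i=\int\tr(P_i\Phi_i)\,dV_i.
$$
Thus $P_i\in\Dcal_{\eps_i}$. Lemma \ref{Compactness} gives the $W^{1,2}_{loc}$ bound, and a subsequence with $P_i\to P$ almost everywhere. By \eqref{Normalization} and bounded convergence, $P\neq0$ and $P\neq1$.

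For each $t>0$ the metric $tH_i$ is also Hermitian-Yang-Mills. So the same computation shows that
$$
(1+th_i)^{-1}=\varphi_t(P_i)\in\Dcal_{\eps_i},\qquad\text{where }\varphi_t(s)=\frac{s}{s+t(1-s)}.
$$
Since $\varphi_t$ is continuous on $[0,1]$, Lemma \ref{Compactness} gives $\varphi_t(P)\in\Dcal_0$. As $t\to\infty$, $\varphi_t(P)$ converges pointwise to the projection $\Pi_-$ onto $\ker(1-P)$. As $t\to0$, it converges pointwise to the projection $\Pi_+$ onto $(\ker P)^\perp$. By Lemma \ref{Compactness} with $\eps_i=0$, both projections lie in $\Dcal_0$. By Lemma \ref{Trivial projections}, each of them is $0$ or $1$. But
$$
\Pi_-\leq P\leq\Pi_+,\qquad P\neq0,\qquad P\neq1,
$$
so $\Pi_-=0$ and $\Pi_+=1$. This means that the eigenvalues of $P$ lie in $(0,1)$ almost everywhere. Hence $h_i=P_i^{-1}-1\to P^{-1}-1>0$ almost everywhere.
\end{proof}

\begin{prop}\label{Smooth convergence}
A subsequence of $H_i$ converges locally smoothly on $X^\circ$ to a metric $H$ with $\I\Lambda_\omega F_H=\lambda_0\id$.
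\end{prop}

\begin{proof}
Consider the smooth functions on $\hat X$
$$
u_i=\log\det(1+h_i)+\log\det(1+h_i^{-1})\geq r\log4>1.
$$
By Proposition \ref{Nondegenerate}, they converge almost everywhere to a finite limit. Adding the identities of Lemma \ref{Identity} for the pairs $(K,H_i)$ and $(H_i,K)$, we get
\begin{equation}\label{Subsolution}
\Delta_iu_i\geq\tr\big((1-P_i)\Phi_i\big)-\tr(P_i\Phi_i)\geq-\sqrt r\,|\Phi_i|_K.
\end{equation}
We multiply by the bounded test function $1-u_i^{-1/2}\in(0,1)$, a device familiar from elliptic equations with $L^1$ data (\cite{BoccardoGallouet}). Integrating by parts over $\hat X$ and using \eqref{Domination} gives
$$
8\int\big|\dbar(u_i^{1/4})\big|_i^2\,dV_i=-\int(1-u_i^{-1/2})\,\Delta_iu_i\,dV_i\leq\sqrt r\int|\Phi_i|_K\,dV_i\leq C.
$$

Let $U\Subset X^\circ$ be a small coordinate ball. By the Poincar\'e inequality on $U$, there are constants $c_i$ with $\int_U|u_i^{1/4}-c_i|^2\leq C$. Since $u_i$ has a finite limit almost everywhere, Fatou's lemma shows that the $c_i$ are bounded. Hence $\int_Uu_i^{1/2}\leq C$. The right side of \eqref{Subsolution} is uniformly bounded on $U$. So the local maximum principle \eqref{Local maximum principle}, with $q=1/2$, bounds $u_i$ on compact subsets of $U$.

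Thus $h_i$ and $h_i^{-1}$ are locally uniformly bounded on $X^\circ$. By Proposition \ref{Nondegenerate}, $h_i=P_i^{-1}-1$ is then bounded in $W^{1,2}_{loc}$. The result follows from Lemma \ref{Interior} and the Arzel\`a-Ascoli theorem.
\end{proof}

The next statement completes the proof of Theorem \ref{Main}.

\begin{prop}
$\int_{X^\circ}|F_H|^2\,dV_0<\infty$.
\end{prop}

\begin{proof}
At each point write $\I F_{H_i}=\sum_a\beta_a\otimes\tau_a$, where the $\tau_a$ form an orthonormal basis of the $H_i$-self-adjoint endomorphisms and the $\beta_a$ are real $(1,1)$-forms. Then
$$
\sum_a(\Lambda_{\eps_i}\beta_a)^2=r\lambda_{\eps_i}^2,\qquad -\sum_a\beta_a^2=\tr(F_{H_i}\wedge F_{H_i}).
$$
Applying Lemma \ref{Linear algebra} to each $\beta_a$ and integrating, we obtain
$$
C^{-1}\int_{\hat X}|F_{H_i}|_{H_i,i}^2\,dV_i\leq Cr\lambda_{\eps_i}^2\int_{\hat X}dV_i+\int_{\hat X}\tr(F_{H_i}\wedge F_{H_i})\wedge\alpha_{1,\eps_i}\wedge\cdots\wedge\alpha_{n-2,\eps_i}.
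$$
By Chern-Weil theory, the last integral does not change when $H_i$ is replaced by $K$. So the right side is bounded independently of $i$, and Proposition \ref{Smooth convergence} and Fatou's lemma give the result.
\end{proof}

\end{document}
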